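\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\BrSig}{\mathrm{BrSig}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bl}{\mathbf{l}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{corAlph}[thmAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Extremal Leaf Sets in Product Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fish and Skinner proved that, for large $n$, any $b^{(\alpha+\eps)n}$ leaves in a product of $d$ complete $b$-ary trees of height $n$ generate an arithmetic replica of the $b^d$-ary tree of height $k$, where $\alpha=d-1+\log_b(b-1)$. We determine the true threshold up to a constant factor, for all $b,d,k$ and for trees of arbitrary heights. For equal heights it is $b^{\alpha n}\Phi(n)$, where $\Phi(n)$ is an explicit weighted count of progression-free sets. For $k\geq3$ this is $b^{\alpha n+\Theta(r_k(n))}$, with $r_k$ the extremal function of Szemer\'edi's theorem. The same order of magnitude forces a full Cartesian product of one-dimensional replicas.

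We obtain an asymptotic formula when one tree is shorter than the others by an amount tending to infinity, and the second-order term of the exponent when $k\geq3$ and the common difference is required to be diagonal. Finally, we show that the natural construction is exactly extremal if the arithmetic condition is dropped, but not in general if it is kept.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $r_k(n)$ be the largest size of a subset of $[0,n):=\{0,\ldots,n-1\}$ with no $k$-term arithmetic progression. Szemer\'edi's theorem \cite{Sz} states that $r_k(n)=o(n)$. Furstenberg and Weiss \cite{FW} found analogues for trees, one of which says that exponentially many leaves of a binary tree generate a copy of any fixed binary tree on equally spaced levels. Pach, Solymosi and Tardos \cite{PST} gave combinatorial proofs, and Bulinski and Fish \cite{BF} treated dense subsets of products of trees. We are concerned with the leaf-generated problem in products, introduced by Fish and Skinner \cite{FS}.

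Fix integers $b\geq2$ and $k\geq1$. Let $\Lambda=\{0,\ldots,b-1\}$, and let $T_n$ be the tree of words over $\Lambda$ of length at most $n$. For $\bn=(n_1,\ldots,n_d)$ put $\Gamma_\bn=T_{n_1}\times\cdots\times T_{n_d}$, with the coordinatewise prefix order $\preceq$. The \textit{level} of a vertex is the vector of its word lengths, and its $b^d$ \textit{diagonal children} are obtained by appending one letter in every coordinate. For a subset $A$ of the leaves $\partial\Gamma_\bn=\Lambda^{n_1}\times\cdots\times\Lambda^{n_d}$, we write $\Gamma_A$ for its ancestor closure, or $T_A$ when $d=1$. A vertex counts as its own ancestor and descendant.

\begin{defn}[\cite{FS}]
A \textit{replica of height $k$} in $\Gamma_\bn$ is the image of a map $\phi$ from the complete $b^d$-ary tree of height $k$ such that
\begin{enumerate}[(i)]
\item generation $t$ is mapped into a single level $\bl_t$, and
\item the children of each non-leaf vertex $z$ are mapped to descendants of distinct diagonal children of $\phi(z)$.
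\end{enumerate}
Its \textit{signature} is $(\bl_0,\ldots,\bl_k)$. It is \textit{arithmetic} if the signature is an arithmetic progression in $\mathbb Z^d$.
\end{defn}
We call an arithmetic replica \textit{diagonal} if its common difference is a multiple of $\one=(1,\ldots,1)$. Replicas have height $k$ unless we say otherwise. Put
\[\alpha:=d-1+\log_b(b-1).\]

\begin{thm}[Fish--Skinner 2026 {\cite[Theorem 6.5]{FS}}]\label{thm:FS}
For all $b\geq2$, $d,k\geq1$ and $\eps>0$, if $n$ is large enough and $A\subset\partial\Gamma_{n\one}$ has $|A|\geq b^{(\alpha+\eps)n}$, then $\Gamma_A$ contains an arithmetic replica, which may be taken to be diagonal.
\end{thm}

Let $\ex(\bn)$ be the largest size of a set $A\subset\partial\Gamma_\bn$ for which $\Gamma_A$ contains no arithmetic replica. Theorem~\ref{thm:FS} and an example in \cite{FS} give
\[b^{\alpha n}\leq\ex(n\one)\leq b^{\alpha n+o(n)}.\]
Our aim is to close this gap to a constant factor.

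\subsection{Two binary trees}
An arithmetic replica branches at the first $k$ levels of its signature and needs room for one more. This suggests the following definition.

\begin{defn}
A progression $\{a,a+Q,\ldots,a+(k-1)Q\}$ with $a\geq0$ and $Q\geq1$ is \textit{admissible} for height $n$ if $a+kQ\leq n$. A subset of $[0,n)$ is \textit{free} if it contains no admissible progression.
\end{defn}

Take $b=d=2$ and identify binary words with subsets of $[0,n)$. The pairs $(x,y)$ in which $x$ or $y$ is free generate no arithmetic replica. We show that no example is larger by more than a constant factor.

The idea is to look at the last $m$ levels, for a constant $m$. Group the leaves of $A$ into cells according to their ancestors at level $(n-m,n-m)$. If both projections of a cell are small, then the cell has far fewer than $2^m$ points, and an induction on $n$ disposes of all such cells. If one projection is large, then it generates one of boundedly many one-dimensional replicas $R$. The cells which share a given $R$ cannot form an arithmetic replica in the other direction, for its product with $R$ would lie in $\Gamma_A$. Counting these cells is therefore a one-dimensional problem, and that problem has an exact solution.

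\subsection{The general case}
For general $b$ the free sets are counted with weights. Define
\[\Phi(n):=\sum_{S\subset[0,n)\text{ free}}(b-1)^{-|S|},\qquad F(n):=(b-1)^n\Phi(n).\]
Thus $F(n)$ is the number of words of length $n$ in which the positions of the letter $b-1$ form a free set. Constants below may depend on $b$, $d$ and $k$. Our main result is the following.

\begin{thmAlph}\label{thm:main}
Let $d\geq2$. There are constants $C,c>0$ such that, for all $0\leq n_1\leq\cdots\leq n_d$,
\[1\leq\frac{\ex(\bn)}{F(n_1)\,b^{n_2+\cdots+n_d}}\leq1+Cb^{-c(n_2-n_1)}.\]
In particular $\ex(n\one)=\Theta\big(b^{\alpha n}\Phi(n)\big)$.
\end{thmAlph}

Morris, Ortega and Ru\'e \cite[Theorem 1.4]{MOR} recently proved that, for $k\geq3$, at most $2^{O(r_k(n))}$ subsets of $[0,n)$ have no $k$-term progression. With their theorem we obtain the order of the error term in Theorem~\ref{thm:FS}.

\begin{corAlph}\label{cor:rk}
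For $k\geq3$ and $d\geq1$ we have $\ex(n\one)=b^{\alpha n+\Theta(r_k(n))}$.
\end{corAlph}

The leaf-generated problem is thus quantitatively equivalent to Szemer\'edi's theorem. By Behrend's construction \cite{Be} the error term is at least $n\exp(-O(\sqrt{\log n}))$. Upper bounds for $r_k(n)$, such as those of \cite{KM,LSS} and the one announced in \cite{OA}, transfer with the loss of only a constant.

The upper bound in Theorem~\ref{thm:main} rests on a result with a stronger conclusion.

\begin{thmAlph}\label{thm:product}
For each $d\geq1$ there is a constant $C_d$ such that, if $A\subset\partial\Gamma_{n\one}$ and $|A|>C_db^{\alpha n}\Phi(n)$, then $\Gamma_A$ contains a Cartesian product $R_1\times\cdots\times R_d$ of arithmetic replicas $R_r\subset T_n$.
\end{thmAlph}

Such a product contains an arithmetic replica, formed by the tuples whose entries belong to the same generation. The factors may have different common differences, so diagonal replicas need a separate argument. Let $\ex^\Delta(n)$ be the largest size of a set $A\subset\partial\Gamma_{n\one}$ for which $\Gamma_A$ contains no diagonal replica.

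\begin{thmAlph}\label{thm:diag}
For $k\geq3$ and $d\geq2$ we have $\ex^\Delta(n)=b^{\alpha n}\Phi(n)^{1+o(1)}$. In particular $\ex^\Delta(n)=b^{\alpha n+\Theta(r_k(n))}$.
\end{thmAlph}

Finally we ask for an exact formula. Writing $|\bn|=n_1+\cdots+n_d$, the construction described above gives
\begin{equation}\label{eq:lower}
\ex(\bn)\geq b^{|\bn|}-\prod_{r=1}^d\big(b^{n_r}-F(n_r)\big).
\end{equation}
Equality holds for $d=1$, and for $k=1$ by \cite[Proposition 6.2]{FS}. The analogous formula is always correct for unrestricted replicas, but equality in \eqref{eq:lower} can fail.

\begin{thmAlph}\label{thm:exact}
\leavevmode
\begin{enumerate}[(i)]
\item The largest size of a set $A\subset\partial\Gamma_\bn$ for which $\Gamma_A$ contains no replica of height $k$, arithmetic or not, is
\[b^{|\bn|}-\prod_{r=1}^d\sum_{s=k}^{n_r}\binom{n_r}{s}(b-1)^{n_r-s}.\]
\item If $b=d=2$, $k\geq6$ is even and $n\geq4k$, then $\ex(n,n)$ exceeds the right-hand side of \eqref{eq:lower} by at least $2^{n-4k+6}$.
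\end{enumerate}
\end{thmAlph}

Part (i) is a Sauer--Shelah lemma for products of trees. Its case $d=1$ is due to Walker \cite{Wa}. Two questions remain open. We do not know whether $\ex(n\one)\sim d\,b^{\alpha n}\Phi(n)$ in general, since the excess in (ii) is of lower order. Nor do we know whether Theorem~\ref{thm:diag} holds up to a constant factor.

\section{The extremal problem in one-dimensional trees}
From now on logarithms and entropies are to base $b$ unless indicated otherwise. The letters of a word $x$ are $x_0,x_1,\ldots$, and $x_{<j}$ is its prefix of length $j$.

\subsection{Branching signatures}
For $S\subset[0,n)$, an \textit{$S$-tree} is a non-empty set $U\subset\Lambda^n$ such that in $T_U$ every vertex with level in $S$ has $b$ children and every other non-leaf vertex has one child. For $A\subset\Lambda^n$, let $\BrSig(A)$ be the family of sets $S$ for which $A$ contains an $S$-tree. This family is closed under taking subsets. It has an admissible member exactly when $T_A$ contains an arithmetic replica.

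The next lemma is the case $s=b$ of \cite[Lemma 2.3]{FS}. Related counts appear in \cite{PST} and in the work of Anstee, R\'onyai and Sali on order shattering \cite{ARS}.

\begin{lem}[\cite{FS}]\label{lem:sig}
Every $A\subset\Lambda^n$ satisfies $|A|\leq\sum_{S\in\BrSig(A)}(b-1)^{n-|S|}$.
\end{lem}

\begin{pro}\label{pro:1d}
Inequality \eqref{eq:lower} holds for every $\bn$. For $d=1$ we have $\ex(n)=F(n)$.
\end{pro}
\begin{proof}
Let $A$ consist of the leaves in which, in at least one coordinate, the positions of the letter $b-1$ form a free set. Its size is the right-hand side of \eqref{eq:lower}. Suppose that $\Gamma_A$ contains an arithmetic replica. Starting at its root, pass through the diagonal child $(b-1,\ldots,b-1)$ at each generation, and then continue to a leaf of $A$. In every coordinate this leaf has the letter $b-1$ throughout an admissible progression, a contradiction.

If $d=1$ and $T_A$ contains no arithmetic replica, then every member of $\BrSig(A)$ is free. Lemma~\ref{lem:sig} gives $|A|\leq F(n)$.
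\end{proof}

\subsection{Counting free sets}
A free set has no progression of $k+1$ terms. By Szemer\'edi's theorem there are $2^{o(n)}$ such subsets of $[0,n)$, so
\begin{equation}\label{eq:subexp}
1\leq\Phi(n)\leq b^{o(n)}.
\end{equation}
For $0\leq\eps\leq1/2$, call an admissible progression with first term $a$ and difference $Q$ \textit{$\eps$-admissible} if $kQ\leq(1-\eps)(n-a)$. Define $\Phi_\eps(n)$ like $\Phi(n)$, but forbidding only the $\eps$-admissible progressions. Then $\Phi=\Phi_0\leq\Phi_\eps\leq\Phi_{1/2}$. The map $S\mapsto S+1$ shows that each $\Phi_\eps$ is non-decreasing in $n$.

\begin{lem}\label{lem:Phi}
Let $k\geq3$ and $\theta=\log_32$.
\begin{enumerate}[(i)]
\item We have $\log\Phi(n)=\Theta(r_k(n))$.
\item If $0<\eps\leq1/2$ and $n\geq1/\eps$, then $\log\Phi_\eps(n)\leq\big(1+26(2\eps)^\theta\big)\log\Phi(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Psi(n)$ be the sum of $(b-1)^{-|S|}$ over all $S\subset[0,n)$ with no $k$-term progression at all. If $S,S'\subset[0,m)$ have no such progression, then neither does $S\cup(S'+2m)$: a progression meeting both parts would have one step larger than $m$ and one smaller than $m$. Hence $\Psi(3m)\geq\Psi(m)^2$. Iterating and using monotonicity gives
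\begin{equation}\label{eq:scale}
\log\Psi(m)\leq2(m/n)^\theta\log\Psi(n)\qquad(0\leq m\leq n,\ n\geq1).
\end{equation}
Put $l_i=(3/4)^in$, and partition $[0,n)$ into the intervals $I_i=\{j:l_{i+1}<n-j\leq l_i\}$, so that $|I_i|\leq l_i$. A $k$-term progression in $I_i$ is $1/2$-admissible, because
\[kQ\leq\tfrac32(k-1)Q<\tfrac38l_i<\tfrac12(n-a).\]
So $\Phi_{1/2}(n)\leq\prod_i\Psi(|I_i|)$. Since $2\sum_{i\geq0}(3/4)^{i\theta}<13$, inequality \eqref{eq:scale} yields
\begin{equation}\label{eq:sandwich}
\Psi(n)\leq\Phi(n)\leq\Phi_{1/2}(n)\leq\Psi(n)^{13}.
\end{equation}
The subsets of a largest progression-free set show that $\Psi(n)\geq(b/(b-1))^{r_k(n)}$, and $\Psi(n)\leq2^{O(r_k(n))}$ by \cite[Theorem 1.4]{MOR}. This proves (i).

For (ii), let $m=\lceil\eps n\rceil\leq2\eps n$. A progression which is admissible for height $n-m$ is $\eps$-admissible for height $n$. Cutting $[0,n)$ at $n-m$ therefore gives $\Phi_\eps(n)\leq\Phi(n-m)\Phi_\eps(m)\leq\Phi(n)\Psi(m)^{13}$. Now apply \eqref{eq:scale} and \eqref{eq:sandwich}.
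\end{proof}

Part (i) is our only use of \cite{MOR}. Without it, counting all sets of size at most $r_k(n)$ costs an extra factor $\log(en/r_k(n))$ in the upper bound.

\section{Products of one-dimensional replicas}
In this section we prove Theorem~\ref{thm:product}. Let $\pi_r$ be the map which deletes coordinate $r$. An \textit{$r$-line} of a leaf set is its intersection with a fibre of $\pi_r$, regarded as a one-dimensional leaf set.

Let $d\geq2$, $A\subset\partial\Gamma_{n\one}$ and $m\leq n$. For a vertex $\bu$ at level $(n-m)\one$, the \textit{cell} of $A$ at $\bu$ is
\[A_\bu:=\{\mathbf x\in\partial\Gamma_{m\one}:\bu\mathbf x\in A\},\]
where concatenation is coordinatewise. The Loomis--Whitney inequality \cite{LW} states that
\begin{equation}\label{eq:LW}
|A_\bu|^{d-1}\leq\prod_{r=1}^d|\pi_r(A_\bu)|.
\end{equation}
For a non-empty set $R\subset(T_m)^{d-1}$, let $W(r,R)$ be the set of those $\bu$ for which $R$ lies in the ancestor closure of $\pi_r(A_\bu)$.

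\begin{lem}\label{lem:cell}
Let $V\subset\Lambda^{n-m}$ be the $r$-line of $W(r,R)$ whose other coordinates are $\bu'$. Then, with coordinate $r$ written first, $T_V\times\bu'R\subset\Gamma_A$.
\end{lem}
\begin{proof}
Let $v'\preceq v\in V$ and $\mathbf w\in R$. Since $(v,\bu')\in W(r,R)$, the cell at $(v,\bu')$ has a point $(y,\mathbf x)$ with $\mathbf w\preceq\mathbf x$. Then $(v',\bu'\mathbf w)\preceq(vy,\bu'\mathbf x)\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We use induction on $d$. Proposition~\ref{pro:1d} allows $C_1=1$. Let $d\geq2$, and note that the exponent in dimension $d-1$ is $\alpha-1$. Since $\alpha<d$, we have $(\alpha-1)d/(d-1)<\alpha$. By \eqref{eq:subexp} we can fix $m\geq k$ with
\begin{equation}\label{eq:m}
\big(C_{d-1}b^{(\alpha-1)m}\Phi(m)\big)^{d/(d-1)}\leq\tfrac12b^{\alpha m}.
\end{equation}
Let $K$ be the number of pairs $(r,R)$ in which $1\leq r\leq d$ and $R\subset(T_m)^{d-1}$ is a product of $d-1$ arithmetic replicas.

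Let $A\subset\partial\Gamma_{n\one}$ be a largest set whose closure contains no product of $d$ arithmetic replicas, and write $|A|=g(n)b^{\alpha n}$. Suppose that $n\geq m$. We count separately the points of $A$ in two kinds of cell.

First consider the cells indexed by one of the $K$ sets $W(r,R)$. By Lemma~\ref{lem:cell}, no $r$-line of $W(r,R)$ generates an arithmetic replica. Proposition~\ref{pro:1d} gives
\[|W(r,R)|\leq b^{(d-1)(n-m)}F(n-m)\leq b^{\alpha n}\Phi(n).\]
These cells therefore contain at most $Kb^{dm}b^{\alpha n}\Phi(n)$ points in total.

In any other cell, each of the $d$ projections has size at most $C_{d-1}b^{(\alpha-1)m}\Phi(m)$, by the inductive hypothesis. By \eqref{eq:LW} and \eqref{eq:m} the cell has at most $\frac12b^{\alpha m}$ points. The indices of the non-empty cells form a leaf set of height $(n-m)\one$ whose closure lies in $\Gamma_A$, so there are at most $g(n-m)b^{\alpha(n-m)}$ of them. Altogether
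\[g(n)\leq Kb^{dm}\Phi(n)+\tfrac12g(n-m).\]
For $n<m$ we trivially have $g(n)\leq b^{dm}$. As $\Phi$ is non-decreasing, induction on $n$ gives $g(n)\leq2Kb^{dm}\Phi(n)$ for all $n$.
\end{proof}

\section{Arithmetic replicas in trees of unequal heights}
To deduce Theorem~\ref{thm:main} we show that, when the other trees are taller than the first, few points need be deleted to destroy all arithmetic replicas on the $1$-lines. The tool is an entropy criterion for the existence of a replica with a given signature.

\begin{lem}\label{lem:entropy}
There is a constant $\kappa>0$ with the following property. Let $\bl_0,\ldots,\bl_k$ be levels of $\Gamma_\bn$, strictly increasing in every coordinate, and suppose that $\Gamma_A$ has no replica with this signature. Let $Z$ be a random element of $A$, let $Z_t$ be its ancestor at level $\bl_t$, and let $\xi_t\in\Lambda^d$ consist of the letters of $Z$ which follow $Z_t$. Then
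\[\sum_{t<k}\big(d-H(\xi_t\mid Z_t)\big)\geq\kappa.\]
\end{lem}
\begin{proof}
Call every vertex of $\Gamma_A$ at level $\bl_k$ good. For $t<k$, call a vertex at level $\bl_t$ good if each of its diagonal children has a good descendant at level $\bl_{t+1}$, and bad otherwise. A good vertex at level $\bl_0$ would be the root of a forbidden replica. So the probabilities $\rho_t=\mathbb P(Z_t\text{ is bad})$ satisfy $\rho_0=1$ and $\rho_k=0$.

Let $\tau_t$ be the mean total variation distance between the law of $\xi_t$ given $Z_t$ and the uniform law on $\Lambda^d$. For each bad value of $Z_t$, some value of $\xi_t$ forces $Z_{t+1}$ to be bad. Hence $\rho_{t+1}\geq b^{-d}\rho_t-\tau_t$, and so $\tau_t\geq b^{-dk}/k$ for some $t$. The inequalities of Pinsker and Jensen give $2\tau_t^2\leq(d-H(\xi_t\mid Z_t))\ln b$. We may take $\kappa=2b^{-2dk}/(k^2\ln b)$.
\end{proof}

We apply the lemma in the following setting. Let $\bn=(n,n',\ldots,n')$ with $n'\geq n$. Write a leaf as $(y,x)$, where $y\in\Lambda^n$ and $x$ is a word of length $n'$ over $\Lambda^{d-1}$. Let $P=\{p_0,\ldots,p_{k-1}\}$ be admissible for height $n$, with next term $p_k\leq n$. Suppose that $B\neq\emptyset$ is a disjoint union of $P$-trees, each lying on a $1$-line. Let $(Y,X)$ be uniform on $B$, and put
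\[\delta(i,j):=d-1-H(X_i\mid X_{<i},Y_{<j}).\]
This quantity is non-negative and non-decreasing in $j$. For $0\leq j\leq n$ the chain rule gives
\begin{equation}\label{eq:chain}
\log|B|=H(Y_{<j},X_{<j})+(d-1)(n'-j)-\sum_{i=j}^{n'-1}\delta(i,j)+H(Y\mid Y_{<j},X).
\end{equation}

\begin{lem}\label{lem:balanced}
In this setting, let $0\leq i_0<\cdots<i_k\leq n'$. If $\Gamma_B$ has no replica with signature $\bl_t=(p_t,i_t,\ldots,i_t)$, then $\sum_{t<k}\delta(i_t,p_t)\geq\kappa$.
\end{lem}
\begin{proof}
Conditionally on $Y_{<p_t}$ and on the $P$-tree containing $(Y,X)$, the letter $Y_{p_t}$ is uniform. That tree determines $X$, so $Y_{p_t}$ is uniform given $(Y_{<p_t},X)$. In the notation of Lemma~\ref{lem:entropy}, it follows that $H(\xi_t\mid Z_t)=d-\delta(i_t,p_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from \eqref{eq:lower}. For the upper bound, truncating coordinate $r\geq3$ to height $n_2$ creates no replica and divides the size of a leaf set by at most $b^{n_r-n_2}$. So we may assume that $\bn=(n,n+m,\ldots,n+m)$. Put $N=F(n)b^{(d-1)(n+m)}$, and suppose that $\Gamma_A$ has no arithmetic replica.

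List the progressions admissible for height $n$ in non-increasing order of their first terms. For each $P$ in turn, remove from what is left of $A$ a maximal family of disjoint $P$-trees on $1$-lines, and let $B_P$ be its union. By Proposition~\ref{pro:1d}, at most $N$ points are left at the end.

Fix $P$ with $B_P\neq\emptyset$, take $B=B_P$ above, and set $j=p_{k-1}+1$ and $l=n-j$. We estimate three of the terms in \eqref{eq:chain}. Theorem~\ref{thm:product}, applied to the vertices of $\Gamma_A$ at level $j\one$, gives
\[H(Y_{<j},X_{<j})\leq\log\big(C_db^{\alpha j}\Phi(n)\big).\]
All admissible progressions starting at or after $j$ were treated before $P$. So the part of a $1$-line of $B_P$ below a vertex of level $j$ generates no arithmetic replica, and
\[H(Y\mid Y_{<j},X)\leq\log F(l).\]
Finally, $[j,n+m)$ contains $\lfloor(l+m)/k\rfloor$ disjoint blocks $\{i,\ldots,i+k-1\}$. The choice $i_t=i+t$ gives an arithmetic signature, so Lemma~\ref{lem:balanced} shows that each block satisfies
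\[\sum_{t<k}\delta(i+t,j)\geq\sum_{t<k}\delta(i+t,p_t)\geq\kappa.\]
Substituting these bounds in \eqref{eq:chain}, we find that
\[|B_P|\leq C_dN\,\Phi(l)\,b^{-\kappa\lfloor(l+m)/k\rfloor}.\]
At most $l+1$ admissible progressions have a given value of $l$. Hence
\[|A|\leq N+C_db^\kappa N\,b^{-\kappa m/k}\sum_{l\geq0}(l+1)\Phi(l)b^{-\kappa l/k}.\]
The series converges by \eqref{eq:subexp}, which proves the theorem with $c=\kappa/k$.
\end{proof}

Corollary~\ref{cor:rk} now follows from Theorem~\ref{thm:main}, Proposition~\ref{pro:1d} and Lemma~\ref{lem:Phi}(i).

\section{Replicas with a diagonal common difference}
In this section $d\geq2$ and $k\geq3$. We first use cells to reduce Theorem~\ref{thm:diag} to sets whose lines in one direction are small at every scale. We then use entropy to remove the $\eps$-admissible progressions from those lines. Both steps use Theorem~\ref{thm:FS}.

\begin{defn}
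A set $A\subset\partial\Gamma_{n\one}$ is \textit{$(K,\eta)$-thin in direction $r$} if, for every $0\leq l\leq n$, at most $K(b-1)^lb^{\eta l}$ words of any one $r$-line of $A$ share a prefix of length $n-l$.
\end{defn}
Thinness passes to subsets and to cells.

\begin{lem}\label{lem:thin}
For every $\eta>0$ there are $m\geq1$ and $K\geq b^m$ with the following property. If $n\geq m$ and $A\subset\partial\Gamma_{n\one}$ generates no diagonal replica, then $A$ is the union of a set of size at most $\frac14b^{\alpha m}\ex^\Delta(n-m)$ and at most $K$ sets, each $(K,\eta)$-thin in some direction.
\end{lem}
\begin{proof}
By Szemer\'edi's theorem, choose $M\geq1$ such that at most $b^{\eta M}$ subsets of $[0,M)$ have no $(k+1)$-term progression. Since $\alpha(d-1)/d>\alpha-1$, Theorem~\ref{thm:FS} provides $m$ such that any set of more than $(\frac14b^{\alpha m})^{(d-1)/d}$ leaves of $(T_m)^{d-1}$ generates a diagonal replica of height $kM$.

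The cells with at most $\frac14b^{\alpha m}$ points make up the first set. By \eqref{eq:LW}, every other cell is indexed by some $W(r,R)$, where $R\subset(T_m)^{d-1}$ is a diagonal replica of height $kM$. The number of pairs $(r,R)$ is independent of $n$. So it suffices to show that the points of $A$ below one set $W(r,R)$ form a $((2b)^m,\eta)$-thin set in direction $r$.

Let $q\one$ be the common difference of $R$, so that $qM\leq m$. By pruning, $R$ contains diagonal replicas of height $k$ with each of the differences $q\one,2q\one,\ldots,Mq\one$. By Lemma~\ref{lem:cell}, an $r$-line $V$ of $W(r,R)$ therefore generates no arithmetic replica with difference in $\{q,\ldots,Mq\}$.

The thinness condition is trivial for $l\leq m$. Let $l>m$ and $v\in\Lambda^{n-l}$, and put $V_v=\{w\in\Lambda^{l-m}:vw\in V\}$. Partition $[0,l-m)$ into at most $l/M$ progressions of length $M$ and difference $q$, together with fewer than $qM$ further positions. A member of $\BrSig(V_v)$ has no $(k+1)$-term progression inside any of these progressions. Thus $|\BrSig(V_v)|\leq2^mb^{\eta l}$, and Lemma~\ref{lem:sig} gives $|V_v|\leq2^m(b-1)^lb^{\eta l}$. The last $m$ letters contribute a factor of at most $b^m$.
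\end{proof}

\begin{lem}\label{lem:rare}
Let $0<\eps\leq1/2$, $\eta=\kappa\eps/(5k)$ and $K\geq1$, and let $n$ be large in terms of these. Suppose that $B\subset\partial\Gamma_{n\one}$ generates no diagonal replica and is $(K,\eta)$-thin in direction $r$. Suppose also that $B$ is a disjoint union of $P$-trees on $r$-lines, where $P=\{0,Q,\ldots,(k-1)Q\}$ and $kQ\leq(1-\eps)n$. Then $|B|\leq b^{(\alpha-\eta)n}$.
\end{lem}
\begin{proof}
Assume that $r=1$ and that $|B|>b^{(\alpha-\eta)n}$. For large $n$ and every $j\leq n$, Theorem~\ref{thm:FS} and thinness respectively give
\[H(Y_{<j},X_{<j})\leq\alpha j+\eta n,\qquad H(Y\mid Y_{<j},X)\leq(n-j)\log(b-1)+2\eta n.\]
By \eqref{eq:chain} it follows that $\sum_{i=j}^{n-1}\delta(i,j)\leq4\eta n$ for every $j$.

For each integer $0\leq h\leq\eps n$, the choice $i_t=tQ+h$ has $i_k\leq n$ and gives the signature of a diagonal replica. So $\sum_{t<k}\delta(tQ+h,tQ)\geq\kappa$ by Lemma~\ref{lem:balanced}. Summing over $h$ gives $\kappa\eps n\leq4k\eta n$, contrary to the choice of $\eta$.
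\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
We have $\ex^\Delta(n)\geq\ex(n\one)\geq b^{\alpha n}\Phi(n)$. For the upper bound fix $0<\eps\leq1/2$, let $\eta$ be as in Lemma~\ref{lem:rare}, and take $m,K$ from Lemma~\ref{lem:thin}. Choose $L$ such that Lemma~\ref{lem:rare} applies at all heights at least $L$ and $K\sum_{l\geq L}lb^{-\eta l}\leq\frac14$. Put
\[g(n)=\max_{j\leq n}b^{-\alpha j}\ex^\Delta(j).\]

Let $n\geq m$, and decompose an extremal set by Lemma~\ref{lem:thin}. The first piece has at most $\frac14g(n)b^{\alpha n}$ points. Consider a piece which is thin in direction $r$. Remove from it a maximal family of disjoint $P$-trees on $r$-lines, where $P$ ranges over the $\eps$-admissible progressions with $\min P\leq n-L$. If $S$ is a branching signature of a remaining $r$-line, then the elements of $S$ which are at most $n-L$ contain no $\eps$-admissible progression. By Lemma~\ref{lem:sig}, at most $2^Lb^{\alpha n}\Phi_\eps(n)$ points remain.

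Now fix $P$ with $\min P=n-l$; there are at most $l$ choices for each $l\geq L$. Every removed $P$-tree lies below a single vertex of level $(n-l)\one$, and at most $g(n)b^{\alpha(n-l)}$ such vertices occur. By Lemma~\ref{lem:rare}, the removed $P$-trees below any one of them have at most $b^{(\alpha-\eta)l}$ points in total. Summing over $P$ and over the pieces gives
\begin{align*}
b^{-\alpha n}\ex^\Delta(n)&\leq\tfrac14g(n)+Kg(n)\sum_{l\geq L}lb^{-\eta l}+2^LK\Phi_\eps(n)\\
&\leq\tfrac12g(n)+2^LK\Phi_\eps(n).
\end{align*}
The final bound also holds for $n<m$, as $K\geq b^m$. Since $g$ and $\Phi_\eps$ are non-decreasing, we conclude that $g(n)\leq2^{L+1}K\Phi_\eps(n)$. By Lemma~\ref{lem:Phi} we have $\Phi(n)\to\infty$ and
\[\limsup_{n\to\infty}\frac{\log g(n)}{\log\Phi(n)}\leq1+26(2\eps)^\theta.\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Exact extremal numbers}
\subsection{Unrestricted replicas}
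Part (i) of Theorem~\ref{thm:exact} comes from iterating the splitting inequality of Fish and Skinner. Let $G_k(n)$ be the number of words of length $n$ with at least $k$ occurrences of the letter $b-1$. Then $G_0(n)=b^n$, and sorting words by the last such occurrence gives
\begin{equation}\label{eq:G}
G_k(n)=\sum_{i<n}G_{k-1}(i)(b-1)^{n-i-1}\qquad(k\geq1).
\end{equation}
For $A\subset\partial\Gamma_\bn$ and a level $\mathbf i$ with $i_r<n_r$ for all $r$, let $A^{\mathbf i}$ be the set of vertices at level $\mathbf i$ all of whose diagonal children lie in $\Gamma_A$. In this notation \cite[Proposition 6.2]{FS} reads
\begin{equation}\label{eq:split}
|A|\leq b^{|\bn|}-\prod_rG_1(n_r)+\sum_{\mathbf i}|A^{\mathbf i}|\prod_r(b-1)^{n_r-i_r-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
The claimed value is $b^{|\bn|}-\prod_rG_k(n_r)$. It is attained by the set of leaves in which some coordinate has fewer than $k$ occurrences of $b-1$, by the argument of Proposition~\ref{pro:1d}.

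We prove the upper bound by induction on $k$, starting from $k=0$, where $A$ must be empty. If $\Gamma_A$ has no replica of height $k$, then no $A^{\mathbf i}$ generates a replica of height $k-1$. Indeed, we could move the last generation of such a replica down to $A^{\mathbf i}$ and then attach all diagonal children. So $|A^{\mathbf i}|\leq\prod_rG_0(i_r)-\prod_rG_{k-1}(i_r)$. By \eqref{eq:G}, the sum in \eqref{eq:split} is at most $\prod_rG_1(n_r)-\prod_rG_k(n_r)$, as required.
\end{proof}

\subsection{Arithmetic replicas}
Let $b=d=2$. Given admissible progressions $I=\{i_0<\cdots<i_{k-1}\}$ and $J=\{j_0<\cdots<j_{k-1}\}$, a \textit{blocker} for $(I,J)$ is a set of the form
\[\big\{(x,y)\in\partial\Gamma_{(n,n)}:(x_{i_t},y_{j_t})=f_t(x_{<i_t},y_{<j_t})\text{ for all }t<k\big\},\]
where the $f_t$ are arbitrary functions with values in $\{0,1\}^2$. If $\Gamma_A$ has a replica branching at the levels $(i_t,j_t)$, then following the diagonal children prescribed by the $f_t$ leads to a point of $A$ in the blocker. So if we choose one blocker for every pair $(I,J)$, the complement of their union generates no arithmetic replica. The choice $f_t=(1,1)$ gives \eqref{eq:lower}. We save points by letting one coordinate copy a letter of the other.

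\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii)]
We construct blockers whose union has $(2^n-F(n))^2-2^{n-4k+6}$ points.

Define $B(I,J)$ by the conditions $x_i=1$ for $i\in I$ and $y_j=1$ for $j\in J$, with one exception: if $0$ lies in exactly one of $I$ and $J$, replace the condition at position $0$ by $x_0=y_0$. This is a blocker, because in the exceptional case the letter to be copied is among the arguments of $f_0$.

For $\lambda\in\{0,1\}$, let $E_\lambda$ be the set of $w\in\{0,1\}^{n-1}$ for which the support of $\lambda w$ is not free. Then $E_0\subset E_1$. Divide the union of the sets $B(I,J)$ into four quadrants according to $(x_0,y_0)$. Quadrant $(1,1)$ is $E_1\times E_1$, quadrant $(0,0)$ is $(E_1\times E_0)\cup(E_0\times E_1)$, and the other two are both $E_0\times E_0$. The union therefore has $(|E_0|+|E_1|)^2=(2^n-F(n))^2$ points.

Suppose first that $n=4k$. Consider the admissible progressions
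\[P=\{0,4,\ldots,n-4\},\qquad P'=\{k-2,k+1,\ldots,n-5\},\]
and put $U=(P\cup P')\cap[0,n-5)$. We claim that $P$ and $P'$ are the only admissible progressions $I$ with $I\cap[0,n-5)\subset U$.

To check this, replace each position $j$ by $n-j$. Then $P$ becomes $\{4,8,\ldots,4k\}$ and $P'$ becomes $\{5,8,\ldots,3k+2\}$. The progression $I$ becomes $\{a,\ldots,a+(k-1)Q\}$, with $Q\leq a$ and $a+(k-1)Q\leq4k$, and its terms larger than $5$ lie in $P\cup P'$. Thus $Q\leq4$, and $Q=4$ gives $P$. Let $Q\leq3$.
\begin{itemize}
\item If $a\leq7$, then since $k\geq6$ either $I=P'$, or $I$ contains $6$ or $7$, which is impossible.
\item If $a\geq8$ and $Q\leq2$, then every term of $I$ is congruent modulo $12$ to one of $0,2,4,5,8,11$. These residues allow at most three terms.
\item If $a\geq8$ and $Q=3$, then the largest term is at least $3k+5$, so it is a multiple of $4$. The preceding term must then lie in $P'$, so the largest term equals $3k+5$. But this number is odd.
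\end{itemize}
This proves the claim, and we return to the original positions.

Let $u\in\{0,1\}^{n-5}$ have support $U\setminus\{0\}$. By the claim, and since $u_0=0$, the only blockers with points below $(u,u)$ are $B(P',P')$, $B(P,P')$ and $B(P',P)$. Write $s=n-5$. Below $(u,u)$ they are given respectively by
\[x_s=y_s=1,\qquad x_{s+1}=y_s=1,\qquad x_s=y_{s+1}=1.\]
Together they cover $8$ of the $16$ values of $(x_s,x_{s+1},y_s,y_{s+1})$. Below $(u,u)$ only, change the second and third conditions to
\[x_{s+1}=1,\ y_s=x_s\qquad\text{and}\qquad y_{s+1}=1,\ x_s=y_s.\]
The new sets are still blockers, since in each case the arguments of $f_{k-1}$ include $x_{<s}$, $y_{<s}$ and the copied letter. The three conditions now cover only $7$ values: four with $x_s=y_s=1$ and three with $x_s=y_s=0$. Six further letters are unrestricted, so we have saved $2^6$ points.

For $n>4k$ we use induction. The two quadrants with $x_0\neq y_0$ meet only the blockers $B(I,J)$ with $0\notin I\cup J$. These pairs are the translates of the admissible pairs for height $n-1$, and their functions $f_t$ may all depend on $(x_0,y_0)$. In each of these two quadrants we can therefore use the blockers constructed for height $n-1$. As $|E_0|=2^{n-1}-F(n-1)$, the saving doubles.
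\end{proof}

\begin{thebibliography}{MOR}
\bibitem[ARS]{ARS} R. P. Anstee, L. R\'onyai and A. Sali, \emph{Shattering news}, Graphs Combin. \textbf{18} (2002), 59--73.
\bibitem[Be]{Be} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Natl. Acad. Sci. USA \textbf{32} (1946), 331--332.
\bibitem[BF]{BF} K. Bulinski and A. Fish, \emph{Arithmetic subtrees in large subsets of products of trees}, arXiv:2111.01452.
\bibitem[FS]{FS} A. Fish and S. Skinner, \emph{Ramsey theory for product trees}, arXiv:2609.28898.
\bibitem[FW]{FW} H. Furstenberg and B. Weiss, \emph{Markov processes and Ramsey theory for trees}, Combin. Probab. Comput. \textbf{12} (2003), 547--563.
\bibitem[KM]{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE FOCS (2023), 933--973.
\bibitem[LSS]{LSS} J. Leng, A. Sah and M. Sawhney, \emph{Improved bounds for Szemer\'edi's theorem}, arXiv:2402.17995.
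\bibitem[LW]{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.
\bibitem[MOR]{MOR} P. Morris, M. Ortega and J. Ru\'e, \emph{Counting subsets of integers free of arithmetic configurations}, arXiv:2607.17746.
\bibitem[OA]{OA} OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, preprint (2026), github.com/openai/math.
\bibitem[PST]{PST} J. Pach, J. Solymosi and G. Tardos, \emph{Remarks on a Ramsey theory for trees}, Combinatorica \textbf{32} (2012), 473--482.
\bibitem[Sz]{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.
\bibitem[Wa]{Wa} R. Walker, \emph{Tree dimension and the Sauer--Shelah dichotomy}, arXiv:2203.12211.
\end{thebibliography}

\end{document}
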